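\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A functional equation for unit root $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan proved Dwork's conjecture that unit root $L$-functions are $p$-adic meromorphic. They are not rational in general, and then they cannot satisfy a functional equation of the classical shape. We prove a functional equation for ordinary one-parameter families of any rank with integral slopes, after any sufficiently ramified twist of $p$-power order. The $\varepsilon$-factor is a $p$-adic limit of the $L$-function at infinity, and it is almost periodic under $T\mapsto qT$. Thus the zeros and poles interpolate in the slope, and at negative slopes the interpolation gives the poles and zeros of the dual $L$-function. We also prove a degree formula of Grothendieck--Ogg--Shafarevich type. Each of these $L$-functions is either a polynomial with the classical functional equation, or has infinitely many zeros and infinitely many poles.

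\medskip
\noindent{\bf Key words:} unit root $L$-function, functional equation, Dwork trace formula, dual theory.

\medskip
\noindent{\bf Mathematics Subject Classification:} 11T23, 11S40, 14G10.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime and $q=p^a$. The absolute value of $\mathbb C_p$ is normalized by $|p|=1/p$. Let $f(\Lambda,X)$ be a Laurent polynomial over $\mathbb F_q$ in one parameter $\Lambda$ and several variables $X$. For each closed point $\lambda$ of $\mathbb G_m$, the $L$-function of the toric exponential sums of $f(\lambda,X)$ has exactly one unit root $\pi_0(\lambda)$, and it is a $1$-unit \cite{AS12}. For $\kappa\in\Z_p$ one forms
$$L_{unit}(f,\kappa,T)=\prod_{\lambda}\big(1-\pi_0(\lambda)^\kappa T^{\deg\lambda}\big)^{-1}.$$
There is a similar Euler product for each pure slope part of any family of varieties or exponential sums. Dwork \cite{Dw73} conjectured that these functions are $p$-adic meromorphic, and Wan \cite{Wan99,Wan00a,Wan00b} proved it. This is the analogue of the rationality statement in the Weil conjectures.

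Later work has concentrated on the zeros and poles. Those on the unit circle are described by \'etale cohomology \cite{EK}. For toric families, Haessig and Sperber \cite{HS} and Yang and Zhang \cite{YZ} studied them through a dual theory for infinite symmetric powers. Lower bounds for the other slopes are given in \cite{Wan00b,H17}. Liu and Wan \cite{LW} showed that unit root $L$-functions need not be rational and can have infinitely many poles.

The subject of this paper is the second of the Weil conjectures, the functional equation. Classically $L(T)/L^\vee(1/qT)$ is a monomial, where $L^\vee$ is the dual $L$-function. If $L$ is not rational, its divisor accumulates at $\infty$, while that of $L^\vee(1/qT)$ can accumulate only at $0$. So the classical equation is impossible, and we know of no earlier substitute. We shall show that the quotient is nevertheless determined by the behaviour of $L$ at infinity.

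We need some notation. Let $K$ be a finite extension of $\mathbb Q_q$, with ring of integers $R$ and uniformizer $\pi$. Let $A^\dagger=R[\Lambda^{\pm1}]^\dagger$ be the ring of overconvergent Laurent series and $\hat A$ its $p$-adic completion. Let $\sigma$ be the $K$-linear map $\Lambda\mapsto\Lambda^q$. A \emph{unit root module} of rank $r$ is given by a matrix $\rho\in\GL_r(\hat A)$. Its dual $\rho^\vee$ is the inverse transpose. Put
$$\rho_k(\lambda)=\rho(\lambda)\rho(\lambda^q)\cdots\rho(\lambda^{q^{k-1}}),\qquad
L(\rho,T)=\exp\Big(\sum_{k\ge1}\frac{T^k}k\sum_{\lambda^{q^k-1}=1}\Tr\rho_k(\lambda)\Big).$$
We call a square matrix $M$ over $A^\dagger[1/p]$ \emph{ordinary} if there is an invertible $P$ over $\hat A[1/p]$ such that $P^{-1}MP^\sigma$ is block upper triangular with diagonal blocks $q^{a_j}M_j$, where $a_0<a_1<\cdots$ are integers and the $M_j$ are unit root modules. By the Hodge--Newton decomposition \cite[\S4]{Wan00a}, this holds for an overconvergent $\sigma$-module whose Newton and Hodge polygons are constant and equal, with integral $q$-adic slopes. We say that $\rho$ is of \emph{Dwork type} if $\rho=\Lambda^uM_j$ for such a block and some $u\in\Z$, or if $\rho=\Lambda^uM_j^\kappa$, where $\kappa\in\Z_p$ and $M_j\equiv1\bmod\pi$ has rank one.

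By Artin--Schreier--Witt theory, every character of $p$-power order of $\pi_1(\mathbb G_m)$ is, up to a constant twist, a finite product
\begin{equation}\label{eps}
\varepsilon_k(\lambda)=\prod_j\zeta_j^{\Tr_{\mathbb Q_{q^k}/\mathbb Q_p}(c_j\lambda^{u_j})}.
\end{equation}
Here $\zeta_j$ has order $p^{m_j}>1$, $c_j^{q-1}=1$, $p\nmid u_j$, and the pairs $(u_j,m_j)$ are distinct. When positive, the numbers $d_\infty=\max u_jp^{m_j-1}$ and $d_0=\max(-u_jp^{m_j-1})$ are the Swan conductors of $\varepsilon$.

A function on $\Z$ or $\Z^n$ with values in $\mathbb C_p$ is called \emph{almost periodic} if it is a uniform limit of periodic functions. Equivalently, it extends continuously to the profinite completion.

\begin{theorem}\label{main}
Let $\rho$ be of Dwork type and of rank $r$. There is an integer $d(\rho)$ with the following property. Let $\varepsilon$ be as in \eqref{eps} with $d_0,d_\infty\ge d(\rho)$, and put
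$$L(T)=L(\rho\otimes\varepsilon,T),\qquad L^\vee(T)=L(\rho^\vee\otimes\varepsilon^{-1},T),\qquad\chi=r(d_0+d_\infty).$$
Then the following hold for some $0<c<1$, with $\cT=\bigcup_{\nu\in\Z}\{q^\nu<|T|\le q^{\nu+c}\}$.
\begin{enumerate}
\item Neither $L(T)$ nor $L^\vee(1/qT)$ has a zero or a pole in $\cT$. For every integer $\nu\ge1$, the number of zeros minus the number of poles of $L$ in $|T|\le q^\nu$ is $\chi$.
\item For $T\in\cT$ the limit
$$E(T)=\lim_{m\to\infty}q^{\chi\, m!}\,L(q^{-m!}T)$$
exists, and
\begin{equation}\label{FE}
L(T)=E(T)\,L^\vee(1/qT).
\end{equation}
In particular $E$ extends to a meromorphic function on $\mathbb C_p^\times$.
\item For $T\in\cT$ and $k\in\Z$, the following functions of $\nu\in\Z$ are almost periodic:
$$q^{\chi\nu}E(q^{-\nu}T),\qquad N_k(\nu)=\sum_{\nu-1<\ord_q\alpha\le\nu}\ord_{T=1/\alpha}(E)\cdot(\alpha/q^\nu)^k.$$
\end{enumerate}
\end{theorem}

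If $L$ is a polynomial, then $E$ is its leading term and \eqref{FE} is the classical equation. In general $N_k(\nu)$ is a power sum over the zeros and poles of $L$ when $\nu\ge2$, and over the poles and zeros of $L^\vee(1/qT)$ when $\nu\le-1$. The divisor of $L$ near $\infty$ therefore determines the whole divisor of $L(T)/L^\vee(1/qT)$.

\begin{corollary}\label{dich}
In the situation of Theorem \ref{main}, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is a polynomial of degree $\chi$, and $L(T)/L^\vee(1/qT)$ is a constant times $T^\chi$.
\item[(b)] For all $\nu$ in an infinite arithmetic progression of positive integers, $L$ has both a zero and a pole in $q^{\nu-1}<|T|\le q^\nu$.
\end{enumerate}
\end{corollary}

The next result shows that the second case occurs.

\begin{corollary}\label{rankone}
Let $\rho$ be of Dwork type and of rank one, with infinite geometric monodromy. For every $d$ there are $u\in\Z$ and $\varepsilon$ with $d_0,d_\infty\ge d$ such that $L(\Lambda^u\rho\otimes\varepsilon,T)$ has infinitely many zeros and infinitely many poles.
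\end{corollary}

As an example, take $\kappa\in\Z_p^\times$ and
$$f=X_1+\cdots+X_n+\frac{\Lambda}{X_1\cdots X_n}+g(\Lambda),$$
where $g$ has no constant term and has poles of large order prime to $p$ at $0$ and $\infty$. The hyper-Kloosterman family is ordinary \cite{Sp}, so Theorem \ref{main} gives
$$L_{unit}(f,\kappa,T)=E(T)\,L_{unit}(f,-\kappa,1/qT).$$
The theorem also applies to other curves. Every smooth curve has a dense open subset that is finite \'etale over $\mathbb G_m$ \cite{Ke}, and direct image under such a map, with the induced lift of Frobenius, preserves ordinarity and $L$-functions. The twists are then those pulled back from $\mathbb G_m$.

Some ramification is necessary, since \eqref{FE} fails for $L=L^\vee=(1-T)/(1-qT)$. We do not treat non-integral slopes or families with several parameters. The theorem says nothing about the untwisted Kloosterman family, or about Wan's Riemann hypothesis for it \cite[Conjecture 1.3]{Wan99}.

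The closest earlier results concern periodicity of slopes for highly ramified characters \cite{DWX,LWX,KMU}. They describe the absolute values of the zeros, whereas Theorem \ref{main} is about the zeros themselves. Our proof uses several known ideas. The basis in Lemma \ref{basis} and the residue pairing come from Dwork's theory \cite{Dw64,AS89}. The spaces of Section 3 are a flag variety version of the infinite symmetric powers of \cite{Wan00b,H14,HS,YZ}, and the alternating sum over differential forms is Ruelle's device \cite{Ru}. Lemma \ref{sum} is a $p$-adic form of reciprocity for cones \cite{St}; compare \cite{AF}. The new point is to realize the Frobenius and its dual on two opposite orthants of one space of Laurent series, where the resolvent has almost periodic matrix entries.

The sections are arranged as follows. Section 2 describes the Dwork operator of $\varepsilon$ on a finite cover of $\mathbb G_m$. Section 3 gives a trace formula for unit root $L$-functions. Section 4 develops the dual theory and proves almost periodicity of traces. Theorem \ref{main} and its corollaries are proved in Section 5. We use Serre's theory of completely continuous operators \cite{Se} freely, and we enlarge $K$ when needed.

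\section{The twisted exponential sums}

Fix a finite \'etale Galois cover of $\mathbb G_m/\mathbb F_q$ with group $G$. It lifts to a finite \'etale $A^\dagger$-algebra $\cO$, to which $\sigma$, $G$ and $\theta=\Lambda\,d/d\Lambda$ extend. Choose a basis $(y_i)$ of $\cO$. Then $(y_i^\sigma)$ is also a basis, say $y=y^\sigma S$ with $S$ invertible over $A^\dagger$. Put
$$\psi\Big(\sum a_u\Lambda^u\Big)=\sum a_{qu}\Lambda^u,\qquad\psi\Big(\sum f_iy_i^\sigma\Big)=\sum\psi(f_i)y_i.$$
Then $\psi(f^\sigma f')=f\psi(f')$ and $\psi\theta=q\theta\psi$. Moreover $\psi$ commutes with $G$ and with $\Tr_{\cO/A^\dagger}$.

Let $\varepsilon$ be as in \eqref{eps} and $d=\min(d_0,d_\infty)$. For $0<b\le2$ let $\cA(b)$ be the annulus $-b/d_\infty\le\ord_p\Lambda\le b/d_0$. Let $H(b)$ be the space of sums $\sum f_iy_i$ with $f_i$ analytic on $\cA(b)$. Define $\tilde H(b)\supset H(b)$ in the same way, using the disjoint union of the two boundary circles. Both carry the supremum norm of the coordinates.

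By convexity, a fixed element of $A^\dagger$ has norm at most $p^{\delta b/d}$ on $\cA(b)$ for large $d$, where $\delta$ depends only on the element. We may therefore take $d$ so large, in terms of $\cO$, that $H(b)$ and $\tilde H(b)$ are rings on which $G$ acts, the trace form is perfect on them, and
\begin{equation}\label{small}
\|\theta\|\le p^{1/4},\qquad\prod_{i\ge1}\|S^{\pm1}\|_{\cA(b/q^i)}\le p^{1/4}.
\end{equation}

Let $\mathrm{AH}$ be the Artin--Hasse exponential. Let $\gamma_j$ be the zero of $\sum_it^{p^i}/p^i$ with $\mathrm{AH}(\gamma_j)=\zeta_j$, so that $\ord_p\gamma_j=1/(p^{m_j-1}(p-1))$. Put $\gamma_{j,l}=\sum_{i\le l}\gamma_j^{p^i}/p^i$ and
$$F=\prod_j\prod_{i=0}^{a-1}\mathrm{AH}\big(\gamma_j(c_j\Lambda^{u_j})^{p^i}\big),\qquad
h=\sum_j\sum_{l\ge0}u_jp^l\gamma_{j,l}(c_j\Lambda^{u_j})^{p^l}.$$
Then $F(\lambda)F(\lambda^q)\cdots F(\lambda^{q^{k-1}})=\varepsilon_k(\lambda)$ when $\lambda^{q^k-1}=1$; see \cite{LiuWei}. Also $h-qh^\sigma=\theta F/F$. Hence $U_0=\psi\circ F$ and $D=\theta+h$ satisfy
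\begin{equation}\label{comm}
U_0D=qDU_0,\qquad D(F^{-1}f^\sigma)=qF^{-1}(Df)^\sigma.
\end{equation}

Let $\beta\in\{\frac12,\frac34\}$. Put $b=\frac1{p-1}+\beta$, $H=H(b)$, $\tilde H=\tilde H(b)$ and $z=p^\beta D$. Let $V\subset H$ be spanned by the $y_i\Lambda^u$ with $-d_0<u\le d_\infty$.

\begin{lemma}\label{basis}
We have $|F-1|<1$ on $\cA(b/q)$. The operator $z$ is an isometric automorphism of $\tilde H$, and there are orthogonal decompositions
$$H=\widehat{\bigoplus_{j\ge0}}\,z^jV,\qquad\tilde H=\widehat{\bigoplus_{j\in\Z}}\,z^jV.$$
\end{lemma}

\begin{proof}
On $\cA(b/q)$ each argument of $\mathrm{AH}$ has order at least $(1-b(p-1)/p)\ord_p\gamma_j>0$. This gives the first claim.

Put $t=p^{l-m_j+1}$. The order of $p^l\gamma_{j,l}$ is $t/(p-1)$ if $l<m_j$. If $l\ge m_j$ it is $pt/(p-1)-1$, since $\gamma_{j,l}=-\sum_{i>l}\gamma_j^{p^i}/p^i$. Consider the term $(j,l)$ of $h$ on the outer circle. If $u_j<0$ its order is positive. If $u_j>0$, put $s=u_jp^l/d_\infty\le t$. For $l<m_j$ the order is at least $-\beta s\ge-\beta$, and it equals $-\beta$ for exactly one pair $(j,l)$, which has $s=1$. For $l\ge m_j$ the order is at least $(1-\beta)t-1$, which exceeds $-\beta$ and tends to infinity. The inner circle is treated in the same way.

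Let $\bar K$ be the residue field. The reduction of the ring of functions on $\cA(b)$ is $\bar K[x_+,x_-]/(x_+x_-)$, where $x_\pm$ are multiples of $\Lambda^{\pm1}$. By the above and \eqref{small}, $z$ reduces to multiplication by $\bar z=a_+x_+^{d_\infty}+a_-x_-^{d_0}$ with $a_\pm\ne0$. The reduced ring is free over $\bar K[\bar z]$ on the $x_+^u$ with $0\le u\le d_\infty$ and the $x_-^u$ with $0<u<d_0$. Inverting $\bar z$ gives $\bar K[x_+^{\pm1}]\times\bar K[x_-^{\pm1}]$, the reduction for the two circles. A lift of a basis of the reduction is an orthonormal basis, so the lemma follows.
\end{proof}

In coordinates $U_0=\psi\circ FS$, and $\psi^k$ maps functions on $\cA(b/q^k)$ to functions on $\cA(b)$ with norm at most $1$.

Next we define an operator $W$ on $\tilde H/H$. Given $f\in\tilde H$, write
\begin{equation}\label{defW}
F^{-1}f^\sigma=f_1+f_2,\qquad f_2\in H(b/q),
\end{equation}
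where $f_1$ has only exponents $\le0$ on the outer circle and only exponents $>0$ on the inner circle. Then $f_1$ also converges on the boundary of $\cA(b)$, and we let $Wf$ be its class. The map $(f_\infty,f_0)\mapsto f_\infty-f_0$ identifies $\tilde H/H$ with a space of vectors of formal Laurent series. In these terms $W$ is $f\mapsto(FS)^{-1}f(\Lambda^q)$. So \eqref{small} and Lemma \ref{basis} give
\begin{equation}\label{power}
\|U_0^k\|\le p^{1/4},\qquad\|W^k\|\le p^{1/4}\qquad(k\ge0).
\end{equation}
Let $\Delta_z$ act on $z^jV$ by $q^j$.

\begin{lemma}\label{Phi}
Let $\beta=\frac12$. There is an invertible $\Phi\in\mathrm{End}(V)\langle z\rangle$ with $\|\Phi^{\pm1}\|\le qp^{1/4}$ such that $U_0=\Phi\Delta_z$ on $H$ and $W=\Delta_z^{-1}\Phi^{-1}$ on $\tilde H/H$.
\end{lemma}

\begin{proof}
At first let $\beta$ have either value. Define $\Phi(z)v=U_0v$ for $v\in V$. Then $U_0=\Phi\Delta_z$ by \eqref{comm}.

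Let $f=z^{-m}\xi$ with $\xi\in H$, and use \eqref{defW}. By \eqref{comm},
$$\xi_1:=z^mf_1=q^mF^{-1}\xi^\sigma-z^mf_2\in H(b/q).$$
The two Laurent series making up $z^mf_1$ converge out to the boundary of $\cA(b)$. Hence $\xi_1\in H$. Applying $U_0$ gives $U_0\xi_1=q^m\xi-q^mz^m\psi(Ff_2)$, and $\psi(Ff_2)\in H$. This says that $W$ preserves $z^{-m}H/H$ and that $\Phi\Delta_zW=1$ there. Thus $\Phi$ has a formal inverse $\sum\Psi_jz^j$, and $W=\Delta_z^{-1}\sum\Psi_jz^j$ on each $z^{-m}H/H$. The coefficient of $z^{-1}$ in $W(z^{-j-1}v)$ is $q\Psi_jv$. Hence $\|\Psi_j\|\le qp^{1/4}$.

As a series in $D$, $\Phi$ does not depend on $\beta$. The bound for $\beta=\frac34$ therefore shows that $\Psi_j\to0$ for $\beta=\frac12$.
\end{proof}

From now on $\beta=\frac12$. For $1<|t|<q$ define operators $a_t,b_t$ on $\tilde H$. They act on $z^jV$ by $(1,tq^j)$ if $j\ge1$, and by $((tq^j)^{-1},1)$ if $j\le0$. In the next lemma it is essential that $C_1$ does not depend on the cover.

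\begin{lemma}\label{gap}
There is a constant $C_1\ge1$ depending only on $q$, and a number $0<c<1$ depending on $\cO$ and $\varepsilon$, with the following property. For $1<|t|\le q^c$, the operator $a_t-\Phi b_t$ on $\tilde H$ has an inverse of norm at most $C_1$, and this inverse preserves every $z^jH$.
\end{lemma}

\begin{proof}
The operator is triangular for $zH\subset H\subset\tilde H$, with norm at most $qp^{1/4}$. It suffices to invert the three diagonal blocks.

On $zH\cong H$ the block is $1-tqU_0$. On $\tilde H/H$ it is $-(1-t^{-1}W)\Phi$. Both are inverted by geometric series, using \eqref{power} and Lemma \ref{Phi}, and the inverses respect the filtration by the $z^jH$.

On $H/zH=V$ the block is $t^{-1}(1-t\phi)$, where $\phi=\Phi(0)$ is induced by $U_0$. The norm $\|v\|'=\sup_k\|\phi^kv\|$ differs from $\|v\|$ by a factor at most $p^{1/4}$, and $\|\phi\|'\le1$. The idempotent $\lim\phi^{m!}$ splits $V$ orthogonally for this norm. On one summand $\phi$ is an isometry, so $\|(1-t\phi)^{-1}\|'\le1$ there. On the other, $\|\phi^k\|'$ is at most $1$ and decays geometrically, so $\sup_k|t|^k\|\phi^k\|'\le2$ if $c$ is small.
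\end{proof}

We use this $c$ to define $\cT$, and we put $\cT_0=\{1<|T|\le q^c\}$.

\section{Families of unit roots}

\subsection{Fibres}
Let $\ell\ge3$ be an integer. A \emph{presentation of level $\ell$} consists of variables $w=(w_1,\dots,w_n)$, integers $e_1,\dots,e_n\ge1$, and
$$\Gamma\in(A^\dagger[w]^\dagger)^n,\qquad B\in\GL_r(A^\dagger[w]^\dagger),$$
such that
$$\Gamma\equiv\Gamma_1w,\qquad B\equiv B(\Lambda,0)\pmod{p^\ell}$$
for some $\Gamma_1\in\GL_n(A^\dagger)$ commuting with $q^e=\mathrm{diag}(q^{e_j})$. We allow $n=0$.

Suppose $\lambda^{q^k-1}=1$. By the contraction principle, the equations
$$w^{(i)}=\Gamma(\lambda^{q^i},q^ew^{(i+1)})\qquad(i\in\Z/k\Z)$$
have a unique integral solution. Put
$$B_k(\lambda)=B(\lambda^{q^{k-1}},q^ew^{(k)})\cdots B(\lambda,q^ew^{(1)}).$$
We say that $(\Gamma,B)$ \emph{presents} $\rho$ if $B_k(\lambda)$ and $\rho_k(\lambda)$ always have the same eigenvalues. In that case $(\Gamma,B^\vee)$ presents $\rho^\vee$, where $B^\vee$ is the inverse transpose of $B$.

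\begin{lemma}\label{present}
A module of Dwork type has a presentation of every level.
\end{lemma}

\begin{proof}
Let $M$ be ordinary and $\Sigma=\mathrm{diag}(q^{a_j})$. Multiply $P$ on the right by the block matrix $\mathrm{diag}(p^{Nj})$ with $N$ large, and then approximate it by a matrix of Laurent polynomials. The result is invertible over $A^\dagger[1/p]$. After this change of basis $M=M'\Sigma$, where $M'$ is invertible over $A^\dagger$ and $M'\equiv\mathrm{diag}(M_j)\bmod p^\ell$.

Let $u(w)$ be the generic block lower unitriangular matrix. Give the variables in the block $(i,j)$ the weight $e=a_i-a_j$, so that $\Sigma u(w)=u(q^ew)\Sigma$. The leading block minors of $M'u(w)$ are units of $A^\dagger[w]^\dagger$. Hence
$$M'u(w)=u\big(\Gamma(\Lambda,w)\big)\,v(\Lambda,w)$$
with $v$ block upper triangular. Modulo $p^\ell$, the diagonal blocks $v_j$ of $v$ are the $M_j$, and $\Gamma$ is the linear map $w_{ij}\mapsto M_iw_{ij}M_j^{-1}$. Furthermore
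$$M(\lambda)\cdots M(\lambda^{q^{k-1}})\,u(w^{(0)})=u(w^{(0)})\prod_{i=0}^{k-1}v(\lambda^{q^i},q^ew^{(i+1)})\Sigma.$$
Comparing the eigenvalues of absolute value $|q|^{ka_j}$, we see that $\Gamma$ and the transpose of $v_j$ present $M_j$. For $M_j^\kappa$ take $B=v_j^\kappa$, which is overconvergent by the binomial series. The factor $\Lambda^u$ is absorbed into $B$.
\end{proof}

Fix a presentation of $\rho$. For $\tau\in\mathbb C_p$ with $|\tau|\le p$ put
$$B^{(\tau)}=B(\Lambda,0)+\tau\big(B-B(\Lambda,0)\big).$$
All constructions below are made for $(\Gamma,B^{(\tau)})$, and we usually omit $\tau$. The value $\tau=1$ gives $\rho$. For $\tau=0$ the matrices $B_k(\lambda)$ do not involve $\Gamma$, so they also come from a presentation with $n=0$.

\subsection{Frobenius}
A unit root module becomes trivial modulo $p^\ell$ on a finite \'etale cover \cite[Proposition 4.1.1]{Ka}. So there are a Galois cover $\cO$ as in Section 2 and matrices $P\in\GL_r(\cO)$, $Q\in\GL_n(\cO)$, with $Q$ commuting with $q^e$, such that
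$$B(\Lambda,0)P\equiv P^\sigma,\qquad\Gamma_1Q^\sigma\equiv Q\pmod{p^\ell}.$$
For $g\in G$, the matrices $P^{-1}g(P)$ and $g(Q)^{-1}Q$ are congruent to constant matrices modulo $p^\ell$.

Consider $r$-vectors $f$ of differential forms in $w$ with coefficients in $\cO$. Let $\Delta_w$ be pull-back by $w\mapsto q^ew$. The Frobenius
$$U f=U_0\Delta_w(B\cdot\Gamma^*f)$$
commutes with the action of $G$ on the coefficients. Now replace $f(w)$ by $P^{-1}f(Qw)$. Then $U$ keeps its form, with $\Gamma$ and $B$ replaced by
$$\tilde\Gamma=Q^{-1}\Gamma(\Lambda,Q^\sigma w)\equiv w,\qquad\tilde B=(P^\sigma)^{-1}B(\Lambda,Q^\sigma w)P\equiv1.$$
These congruences hold modulo $p^\ell$ when $|\tau|\le1$. An element $g$ now acts by its action on $\cO$, followed by the substitution $w\mapsto g(Q)^{-1}Qw$ and multiplication by $P^{-1}g(P)$. We call these the \emph{standard coordinates}.

For each $g$ we also use \emph{$g$-coordinates}, in which $Q$ is replaced by $QQ_g$. Here $Q_g$ is a constant matrix commuting with $q^e$, both $Q_g$ and $pQ_g^{-1}$ are integral, and the substitution attached to $g$ becomes integral and diagonal modulo the maximal ideal. To find $Q_g$, triangularize a constant approximation of $g(Q)^{-1}Q$ over a larger ring of integers, and then conjugate by $\mathrm{diag}(p^{j/n})_{1\le j\le n}$. In these coordinates $\tilde\Gamma\equiv w\bmod p^{\ell-1}$.

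Put $\eta=p^{2-\ell}$. Only finitely many overconvergent series are involved above. So if $d$ is large, then in all these coordinates, and for all $|\tau|\le p$,
\begin{equation}\label{eta}
\|\tilde\Gamma-w\|\le\eta,\qquad\|\tilde B-1\|\le\eta,
\end{equation}
and the substitutions attached to $g$ are within $\eta$ of their constant approximations. Here elements of $\tilde H$ are measured by the operator norm of multiplication, and series in $w$ by the Gauss norm.

The choices are made in the following order. The level $\ell$ will be subject to two conditions $C\eta<1$, with $C$ depending only on $q$. We fix $\ell$ first, then the presentation and the cover, and last the lower bound $d(\rho)$ for $d$.

For $0\le i\le n$ let
$$\cS_i=\bigoplus_{|I|=i}H\langle w\rangle^r\,dw_I,\qquad J=\tilde B\cdot\tilde\Gamma^*,\qquad\Delta=\Delta_z\Delta_w.$$
Then $U=\Phi\Delta J$ is completely continuous on $\cS_i$, because $\Delta$ is. In standard coordinates all of $G$ acts on $\cS_i$. In $g$-coordinates the powers of $g$ act. Replacing $F,B,P$ by $F^{-1},B^\vee,P^\vee$ gives operators $J^\vee$, $U^\vee$ and $g^\vee$ on the same spaces.

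\subsection{The trace formula}
For $\lambda^{q^k-1}=1$, let $n_g(\lambda)$ be the number of points $y$ of the cover above $\lambda$ with $\sigma^k(y)=g(y)$. Each $y$ satisfies this for exactly one $g$, so $\sum_gn_g(\lambda)=|G|$.

\begin{lemma}\label{trace}
In standard coordinates and in $g$-coordinates,
$$(q^k-1)\sum_{i=0}^n(-1)^i\Tr(gU^k|\cS_i)=\sum_{\lambda^{q^k-1}=1}n_g(\lambda)\,\varepsilon_k(\lambda)\Tr B_k(\lambda).$$
The eigenvalues of $U$ on $\cS_i$ have absolute value at most $|q|^i$. The analogous statements hold for $U^\vee$.
\end{lemma}

\begin{proof}
Using the basis $(y_j)$ and the monomial forms in $w$, we have $gU^k=\psi^k\circ\Xi(\Lambda)$ for a completely continuous matrix $\Xi$. Its trace is the sum of the coefficients of $\Tr\Xi(\Lambda)$ at the multiples of $q^k-1$. Hence $(q^k-1)\Tr(gU^k)=\sum_\lambda\Tr\Xi(\lambda)$.

The operator $\Xi(\lambda)$ acts on a direct sum of spaces of forms on polydiscs, one for each point above $\lambda$. It permutes the summands and fixes $n_g(\lambda)$ of them. On a fixed summand, in the original coordinates, it is pull-back by the composite of the $k$ contractions $\Gamma(\lambda^{q^j},q^ew)$, followed by multiplication by a matrix. At the fixed point $w^{(0)}$ this matrix is $\varepsilon_k(\lambda)B_k(\lambda)$. Let $\Omega$ be the derivative of the composite there. After translating $w^{(0)}$ to the origin, the operator is triangular with respect to the degree in $w$. Its trace is therefore
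$$\varepsilon_k(\lambda)\Tr B_k(\lambda)\cdot\frac{\Tr\wedge^i\Omega}{\det(1-\Omega)}.$$
The alternating sum of the last factor is $1$, which proves the formula. Since $\Omega\equiv0\bmod q^k$, we also get $|\Tr(U^k|\cS_i)|\le|q|^{ik}$ for all $k$. This bounds the eigenvalues.
\end{proof}

In standard coordinates define
$$C_\tau(T)=\prod_i\det(1-TU|\cS_i^G)^{(-1)^i},$$
and define $C^\vee_\tau$ in the same way from $U^\vee$ and the $g^\vee$. Averaging Lemma \ref{trace} over $G$ gives
\begin{equation}\label{LC}
L(T)=\frac{C_1(T)}{C_1(qT)},\qquad L^\vee(T)=\frac{C^\vee_1(T)}{C^\vee_1(qT)}.
\end{equation}
With $\Theta_\tau(T)=C_\tau(T)C^\vee_\tau(1/T)$ it follows that
\begin{equation}\label{Theta}
\frac{L(T)}{L^\vee(1/qT)}=\frac{\Theta_1(T)}{\Theta_1(qT)}.
\end{equation}

\section{Dual theory}

We work in $g$-coordinates for a given $g$. For $g=1$ we take these to be the standard coordinates.

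\subsection{Laurent series}
Let
$$\cL_i=\bigoplus_{|I|=i}\tilde H\langle w^{\pm1}\rangle^r\,dw_I.$$
Write $x_0=z$, $x_j=w_j$ for $j\ge1$, and $e_0=1$. By Lemma \ref{basis}, $\cL_i$ is the completed orthogonal sum of the finite dimensional spaces $x^m\bigoplus_IV^rdw_I$ for $m\in\Z^{n+1}$. We denote the blocks of an operator $Y$ by $Y_{m,m'}$. Put $|m|=\sum e_jm_j$, which may be negative. Then $\Delta$ acts on $x^mV^rdw_I$ by $q^{\deg}$, where $\deg=|m|+\sum_{j\in I}e_j$.

Let $\cL_i^{(j)}$ be the closed subspace on which $m_j\ge0$. Then $\cS_i=\bigcap_j\cL_i^{(j)}$ corresponds to the orthant $m\ge0$. The quotient
$$\cS_i^*=\cL_i\Big/\sum_j\cL_i^{(j)}$$
corresponds to the orthant $m<0$, where all $m_j$ are negative.

Let $\mathfrak A$ be the set of bounded operators $Y$ on $\cL_i$ that preserve every $\cL_i^{(j)}$ and satisfy $\|Yx_j^{N!}-x_j^{N!}Y\|\to0$ as $N\to\infty$, for every $j$. It is a closed subalgebra. For $Y\in\mathfrak A$ we have
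\begin{equation}\label{band}
\sup_m\|Y_{m,m+v}\|\to0\qquad\text{as }v\to\infty\text{ in }\Z^{n+1}.
\end{equation}
Indeed, up to a small error the matrix is invariant under a lattice of translations of finite index, and each column tends to zero.

\begin{lemma}\label{alg}
The operators $\Phi^{\pm1}$, $J^{\pm1}$ and $g$ belong to $\mathfrak A$, and $\|J^{\pm1}-1\|\le\eta$.
\end{lemma}

\begin{proof}
The operators $\Phi^{\pm1}$ and the action of $g$ on $\tilde H$ commute with all $x_j$ and preserve the subspaces. What remains are multiplications by matrices over $H\langle w\rangle$, and substitutions $w_j\mapsto\omega_jw_j+\xi_j$, where $\omega_j\in R^\times$, $\xi_j\in H\langle w\rangle$ and $\|\xi_j\|<1$. The binomial series shows that such a substitution acts on $\cL_i$ and preserves the $\cL_i^{(j)}$. It also shows that $\|J-1\|\le\eta$, by \eqref{eta}. Since $(\omega_j+\xi_j/w_j)^{N!}\to1$, the commutation condition holds for $j\ge1$.

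These operators are $\tilde H$-linear with bounded entries. For $f\in\tilde H$,
$$z^Nf-fz^N=\sum_{k\ge1}\binom Nk\,(p^{1/2}\theta)^k(f)\,z^{N-k}.$$
Now $\theta(f)=[\theta,f]$. By \eqref{small} the norm of the right side is at most $\|f\|\max_{k\ge1}|\binom Nk|p^{-k/4}$. This tends to $0$ as $N\to0$ in $\Z_p$, which is the condition for $j=0$. Finally $J^{-1}=\sum_k(1-J)^k$.
\end{proof}

The operator $U^*=J^{-1}\Delta^{-1}\Phi^{-1}$ is completely continuous on $\cS_i^*$.

\begin{lemma}\label{dual}
The operator $U^*$ commutes with $g$, and for $k\ge1$
$$\Tr\big(g(U^*)^k|\cS_i^*\big)=\Tr\big((g^\vee)^{-1}(U^\vee)^k|\cS_{n-i}\big).$$
\end{lemma}

\begin{proof}
Let $f\in\cL_i$ have components $f_\infty,f_0$ on the two circles, and let $f'\in\cS_{n-i}$. Define $\langle f,f'\rangle$ to be the constant term in $\Lambda$ of
$$\Tr_{\cO/A^\dagger}\mathrm{Res}_w\big({}^tf_\infty\wedge f'-{}^tf_0\wedge f'\big).$$
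It vanishes for $f\in\cL_i^{(j)}$, so it pairs $\cS_i^*$ with $\cS_{n-i}$. The monomial forms in $\Lambda$ and $w$, multiplied by the $y_j$ on one side and by the trace-dual basis on the other, give dual bases of the two spaces. Hence completely continuous operators that are adjoint have the same trace.

The residue of an $n$-form is invariant under the substitutions of Lemma \ref{alg}. Indeed, every monomial $n$-form other than $\bigwedge dw_j/w_j$ is exact, and $dw_j/w_j$ changes by an exact form. Therefore $\langle Jf,J^\vee f'\rangle=\langle f,f'\rangle=\langle gf,g^\vee f'\rangle$. Also $\Delta_w^{-1}$ is adjoint to $\Delta_w$. Since $\psi$ preserves constant terms, $W$ is adjoint to $\psi\circ F^{-1}$. By Lemma \ref{Phi} we have $U^*=J^{-1}\Delta_w^{-1}W$, so $U^*$ is adjoint to $U^\vee$. Both claims follow.
\end{proof}

\subsection{The resolvent}
Although $\Delta$ is unbounded on $\cL_i$, the resolvent of $U$ makes sense there. For $T\in\cT$, let $(a_T,b_T)$ act by $(1,Tq^{\deg})$ where $|Tq^{\deg}|<1$, and by $((Tq^{\deg})^{-1},1)$ elsewhere. Put
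$$Z_T=J^{-1}a_T-\Phi b_T.$$
Our first condition on $\ell$ is $C_1\eta<1$.

\begin{lemma}\label{res}
For $T\in\cT$, the operator $Z_T$ has an inverse of norm at most $C_1$, which preserves every $\cL_i^{(j)}$. Put $X_T=\Phi b_TZ_T^{-1}$ and $X_T^*=J^{-1}a_TZ_T^{-1}=1+X_T$. Then $1-TU$ is invertible on $\cS_i$, $1-T^{-1}U^*$ is invertible on $\cS_i^*$, and
$$X_T=\frac{TU}{1-TU}\ \text{ on }\cS_i,\qquad X_T^*=-\frac{T^{-1}U^*}{1-T^{-1}U^*}\ \text{ on }\cS_i^*.$$
\end{lemma}

\begin{proof}
The operator $a_T-\Phi b_T$ is a direct sum, over the monomial forms in $w$, of conjugates by powers of $z$ of the operator in Lemma \ref{gap}. It differs from $Z_T$ by an operator of norm at most $\eta$ that preserves the subspaces. This proves the first claim.

On $\cS_i$ the operator $a_T$ is invertible and $Z_T=(1-TU)J^{-1}a_T$. On $\cS_i^*$ the operator $b_T$ is invertible and $Z_T=(T^{-1}U^*-1)\Phi b_T$. The remaining claims follow.
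\end{proof}

\subsection{Almost periodicity}

\begin{lemma}\label{sum}
Let $\varphi(m,j)$ be a bounded function on $\Z^{n+1}\times\Z$ that is almost periodic in $m$, uniformly in $j$. Suppose that, uniformly in $m$, it tends to $0$ as $j\to+\infty$ and to $-\gamma(m)$ as $j\to-\infty$. Then
$$I(\nu)=\sum_{m\ge0}\varphi(m,|m|+\nu)+(-1)^n\sum_{m<0}\big(\varphi(m,|m|+\nu)+\gamma(m)\big)$$
is almost periodic in $\nu\in\Z$. If the hypotheses hold uniformly in a parameter, so does the conclusion.
\end{lemma}

\begin{proof}
By the ultrametric inequality we may replace $\varphi$ by a uniform approximation. By linearity it then suffices to treat $\varphi=\omega(m)1_{j=j_0}$ and $\varphi=-\omega(m)1_{j<0}$. Here $\omega$ is the indicator function of a class $m_i\equiv\mu_i\bmod N/e_i$ $(0\le i\le n)$, all $e_i$ divide $N$, and $0\le\mu_i<N/e_i$. Put
$$I_\omega(s)=\sum_{m\ge0,\ |m|=s}\omega(m)+(-1)^n\sum_{m<0,\ |m|=s}\omega(m).$$
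This vanishes unless $s=|\mu|+kN$ with $k\in\Z$. In that case it equals $\binom{k+n}n$ for every $k$, because $(-1)^n\binom{-k-1}n=\binom{k+n}n$. Hence $I_\omega$ is almost periodic.

In the first case $I(\nu)=I_\omega(j_0-\nu)$. In the second case $I(\nu+1)-I(\nu)=I_\omega(-\nu-1)$. An indefinite sum of a periodic function is a linear function plus a periodic one, and so is almost periodic. By the ultrametric inequality, the same is true of an indefinite sum of an almost periodic function.
\end{proof}

\begin{lemma}\label{recip}
For $Y\in\mathfrak A$, the function
$$\nu\mapsto\Tr(YX_{q^\nu T}|\cS_i)+(-1)^n\Tr(YX^*_{q^\nu T}|\cS_i^*)$$
is almost periodic, uniformly for $T\in\cT_0$ and $|\tau|\le p$. Here $Y$ may be a power series in $\tau$ over $\mathfrak A$ that converges on $|\tau|\le p$.
\end{lemma}

\begin{proof}
Let $y(m,T)=\Tr(YX_T)_{m,m}$ and $\gamma(m)=\Tr Y_{m,m}$. Then $y+\gamma=\Tr(YX_T^*)_{m,m}$. The two traces are $\sum_{m\ge0}y(m,q^\nu T)$ and $\sum_{m<0}(y(m,q^\nu T)+\gamma(m))$. So it is enough to check the hypotheses of Lemma \ref{sum} for
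$$\varphi(m,j)=y(m,q^{j-|m|}T).$$
Boundedness follows from Lemma \ref{res}.

Fix an index $k$ and put $T'=q^{e_kN}T$. Then $x_k^{-N}a_Tx_k^N=a_{T'}$ and $x_k^{-N}b_Tx_k^N=b_{T'}$. By Lemmas \ref{alg} and \ref{res}, the difference $x_k^{-N}YX_Tx_k^N-YX_{T'}$ tends to $0$ as $N$ becomes divisible, uniformly for $T\in\cT$. Hence $\varphi$ is almost periodic in $m$, uniformly in $j$.

Next write $YX_T=(Y\Phi)\,b_T\,Z_T^{-1}$, and replace $T$ by $q^{j-|m|}T$. On blocks at a bounded distance from $m$, the middle factor tends to $0$ as $j\to+\infty$. By \eqref{band} for $Y\Phi$, we get $\varphi\to0$ uniformly in $m$. In the same way $YX_T^*=(YJ^{-1})\,a_T\,Z_T^{-1}$ gives $\varphi+\gamma\to0$ as $j\to-\infty$. All estimates are uniform in $\tau$, since $J^{-1}$ is also a convergent power series in $\tau$ over $\mathfrak A$.
\end{proof}

\begin{theorem}\label{ap}
For $T\in\cT$ and $|\tau|\le p$, none of the Fredholm determinants occurring in $C_\tau(T)$ and $C_\tau^\vee(1/T)$ vanishes. The functions
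$$\nu\mapsto\frac{T\partial_T\Theta_\tau}{\Theta_\tau}(q^\nu T),\qquad\nu\mapsto\frac{\partial_\tau\Theta_\tau}{\Theta_\tau}(q^\nu T)$$
are almost periodic, uniformly for $T\in\cT_0$ and $|\tau|\le p$.
\end{theorem}

\begin{proof}
By Lemma \ref{dual} with $g=1$, the operators $U^*$ and $U^\vee$ have the same Fredholm determinants. The first claim then follows from Lemma \ref{res}.

For each $g$ apply Lemma \ref{recip} in $g$-coordinates, first with $Y=g$. Take the alternating sum over $i$ and the average over $g$. Expand $X_T=\sum_{k\ge1}T^kU^k$ at $0$ and $X_T^*=-\sum_{k\ge1}T^{-k}(U^*)^k$ at $\infty$. By Lemmas \ref{trace} and \ref{dual}, the two terms become
$$-T\partial_T\log C_\tau(T)\qquad\text{and}\qquad-T\partial_T\log C^\vee_\tau(1/T).$$
The sign $(-1)^n$ is absorbed by $i\mapsto n-i$. These are identities of meromorphic functions, so they hold on $\cT$.

Now take $Y=gJ^{-1}\partial_\tau J$. We have $\partial_\tau U=UJ^{-1}\partial_\tau J$ and $\partial_\tau U^*=-J^{-1}(\partial_\tau J)U^*$. The operator $g$ does not depend on $\tau$ and commutes with $U$ and $U^*$. Hence
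$$\Tr(YU^k)=\tfrac1k\,\partial_\tau\Tr(gU^k),\qquad\Tr(Y(U^*)^k)=-\tfrac1k\,\partial_\tau\Tr(g(U^*)^k).$$
The same computation now gives $-\partial_\tau\log C_\tau(T)$ and $-\partial_\tau\log C_\tau^\vee(1/T)$.
\end{proof}

\section{The functional equation}

For $k\in\Z$ put
$$n_{k,\tau}(\nu)=\sum_{\nu-1<\ord_q\alpha\le\nu}\ord_{T=1/\alpha}(\Theta_\tau)\cdot(\alpha/q^\nu)^k.$$
Choose a circle $|T|=s$ in $\cT_0$. The Laurent expansions of $T\partial_T\log\Theta_\tau$ on $|T|=q^\nu s$ and on $|T|=q^{\nu-1}s$ differ by $\sum_kn_{k,\tau}(\nu)(q^\nu T)^k$. By Theorem \ref{ap},
\begin{equation}\label{nk}
n_{k,\tau}(\nu)\text{ is almost periodic in }\nu.
\end{equation}

We first treat $\tau=0$. Here we use the presentation with $n=0$, on the same cover. By Lemma \ref{trace} it gives the same functions $C_0$ and $C_0^\vee$. They are therefore entire.

\begin{lemma}\label{count}
We have $n_{0,0}(\nu)=\chi$ for all $\nu\in\Z$.
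\end{lemma}

\begin{proof}
By \eqref{nk} it suffices to treat large $\nu$. Then we are counting eigenvalues of $U$ on $\cS_0^G$, where $\cS_0=H^r$. Let $\Pi_\nu$ be the spectral projector of $U$ for the slopes $\le\nu$, and let $\Pi_\nu^0$ be that of $U_0$. The projector $\Pi_\nu$ is the constant term of $-X_T$ on $|T|=q^\nu s$. By Lemma \ref{res}, $\|\Pi_\nu\|\le C_2$ and $\|\Pi_\nu-\Pi^0_\nu\|\le C_2\eta$, where $C_2$ depends only on $q$.

By \eqref{comm} we have $z\Pi^0_\nu=\Pi^0_{\nu+1}z$. For large $\nu$, the projector $\Pi^0_{\nu+1}$ is the identity on $\cS_0/z\cS_0$, because $\Phi(0)$ is invertible. Hence $z$ maps $\ker\Pi^0_\nu$ isometrically onto $\ker\Pi^0_{\nu+1}$.

The operator $z$ need not commute with $G$, so we correct it. The matrix $\theta(P)P^{-1}$ is $G$-invariant modulo $p^\ell$. By Galois descent it is congruent modulo $p^\ell$ to a matrix $\Upsilon$ over $A^\dagger$. In the original coordinates put $z'=p^{1/2}(D-\Upsilon)$. This commutes with $G$. In standard coordinates $\|z'-z\|\le\eta$, provided $d(\rho)$ is large. Consider the $G$-equivariant map
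$$(1-\Pi_{\nu+1})z':\ker\Pi_\nu\to\ker\Pi_{\nu+1}.$$
The map $(1-\Pi_\nu)z^{-1}(1-\Pi^0_{\nu+1})$ is a two-sided inverse up to an error of norm at most $C_3\eta$, where $C_3$ depends only on $q$. Our second condition on $\ell$ is $C_3\eta<1$. The map is then bijective. Hence the index of $z'$ on $\cS_0^G$ is $-n_{0,0}(\nu+1)$.

In the original coordinates $\cS_0^G$ is the space of $r$-vectors of functions on $\cA(b)$, and $\|\Upsilon\|\le p^{1/4}$ if $d(\rho)$ is large. The proof of Lemma \ref{basis} shows that $z'$ is injective on this space, with cokernel of dimension $r(d_0+d_\infty)$.
\end{proof}

\begin{lemma}\label{plain}
For $T\in\cT_0$, the function $\nu\mapsto q^{\chi\nu}\,\Theta_0(q^{-\nu}T)/\Theta_0(q^{1-\nu}T)$ is almost periodic.
\end{lemma}

\begin{proof}
Let $P_\nu(T)=\prod(1-\alpha q^{-\nu}T)$, the product being over the reciprocal zeros of $\Theta_0$ with $\nu-1<\ord_q\alpha\le\nu$. It has degree $\chi$. By \eqref{nk} and Newton's identities its coefficients are almost periodic. Its leading coefficient $l_\nu$ satisfies $1\le|l_\nu|\le q^\chi$. Put
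$$\Omega_\nu(T)=\prod_{j\ge1}P_{\nu+j}(q^jT)\prod_{j\le0}\frac{P_{\nu+j}(q^jT)}{l_{\nu+j}(q^jT)^\chi}.$$
For $T\in\cT_0$ every factor has absolute value $1$, and the products converge uniformly in $\nu$. So $\Omega_\nu(T)^{\pm1}$ is almost periodic.

The functions $\Theta_0(q^{-\nu}T)$ and $\Omega_\nu(T)$ have the same divisor on $\mathbb C_p^\times$. Their quotient is therefore a constant times $T^{k_\nu}$. From
$$\Omega_{\nu-1}(T)=l_\nu(qT)^\chi\,\Omega_\nu(qT)$$
we get $k_\nu=k_0+\chi\nu$. Consequently
$$q^{\chi\nu}\frac{\Theta_0(q^{-\nu}T)}{\Theta_0(q^{1-\nu}T)}=q^{-k_0}\frac{\Omega_\nu(T)}{\Omega_\nu(qT)}=q^{-k_0}\,l_\nu\,(qT)^\chi\frac{\Omega_\nu(T)}{\Omega_{\nu-1}(T)},$$
and this is almost periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion of (1) follows from \eqref{LC} and Theorem \ref{ap}.

For $T\in\cT$, the functions $C_\tau(T)$ and $\Theta_\tau(T)$ are analytic and nowhere zero on the disc $|\tau|\le p$. Their absolute values therefore do not depend on $\tau$. In particular $|C_1|=|C_0|$ on each annulus of $\cT$. So $C_1$ and $C_0$ have the same number of zeros minus poles in each disc $|T|\le q^\nu$. By \eqref{LC}, the number of zeros minus poles of $L$ in that disc is the number of zeros of $C_0$ in $q^{\nu-1}<|T|\le q^\nu$. For $\nu\ge1$ the function $C_0^\vee(1/T)$ has no zero there. By Lemma \ref{count} the number is $\chi$. This proves (1).

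Fix $T\in\cT_0$ and put $\xi(\tau)=\Theta_\tau(q^\nu T)/\Theta_\tau(q^{\nu'}T)$. Let $0<\delta\le p^{-2}$. By Theorem \ref{ap}, $|\xi'/\xi|\le\delta$ on $|\tau|\le p$ whenever $\nu-\nu'$ is sufficiently divisible. The coefficient of $\tau^k$ in $\xi'/\xi$ then has absolute value at most $\delta p^{-k}$. Integrating and exponentiating on $|\tau|\le1$ gives $|\xi(1)/\xi(0)-1|\le\delta$. Hence $\nu\mapsto\Theta_1(q^\nu T)/\Theta_0(q^\nu T)$ is almost periodic, and its values are units.

Now define $E(T)=L(T)/L^\vee(1/qT)$. By \eqref{Theta}, Lemma \ref{plain} and the last paragraph, $\nu\mapsto q^{\chi\nu}E(q^{-\nu}T)$ is almost periodic for $T\in\cT_0$, and hence for $T\in\cT$. Also $N_k(\nu)=n_{k,1}(\nu)-n_{k,1}(\nu-1)$ is almost periodic by \eqref{nk}. This proves (3) for this $E$. Finally, for $\nu=m!$ we have
$$q^{\chi\nu}L(q^{-\nu}T)=q^{\chi\nu}E(q^{-\nu}T)\cdot L^\vee(q^{\nu-1}/T).$$
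As $m\to\infty$, the first factor on the right tends to $E(T)$ by almost periodicity, and the second tends to $1$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
Suppose that $E$ has a zero or a pole in $\mathbb C_p^\times$. Then $N_k(\nu_0)\ne0$ for some $k$ and $\nu_0$. By almost periodicity, $N_k(\nu)\neq0$ on an arithmetic progression. For $\nu\ge2$, the functions $E$ and $L$ have the same divisor on $q^{\nu-1}<|T|\le q^\nu$, and it has degree $0$ by Theorem \ref{main}(1). This gives (b).

Otherwise $E$ is a monomial, and its degree is $\chi$ by Theorem \ref{main}(3). By \eqref{LC} and the bound in Lemma \ref{trace}, neither $L$ nor $L^\vee$ has a pole in $|T|<q$. By \eqref{FE}, $L$ has no pole in $|T|>1$ either, and it grows like $T^\chi$. This gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
We may assume $d\ge d(\Lambda^u\rho)$ for $0\le u<q-1$. Suppose the assertion is false. By Corollary \ref{dich}, all these twisted $L$-functions are polynomials of degree $d_0+d_\infty$.

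View $\rho$ as a multiplicative function of monic polynomials $P\in\mathbb F_q[\Lambda]$ with $P(0)\ne0$, and put $x=1/\Lambda$. By class field theory
$$\rho(P)=\gamma^{\deg P}\,\alpha(x^{\deg P}P)\,\alpha_0(P),$$
where $\gamma$ is a unit and $\alpha,\alpha_0$ are continuous characters of $1+x\mathbb F_q[[x]]$ and $\mathbb F_q[[\Lambda]]^\times$. We shall show that $\alpha$ has finite order. By symmetry so does $\alpha_0$, which contradicts the hypothesis.

Let $n_0,n_\infty\ge d$ and $N=n_0+n_\infty+1$. The map
$$P\mapsto(x^NP\bmod x^{n_\infty+1},\ P\bmod\Lambda^{n_0+1})$$
identifies our polynomials of degree $N$ with a product of two finite groups of units. The coefficient of $T^N$ in a twisted $L$-function is a Fourier coefficient of $\rho$ on this product. It vanishes whenever both Swan conductors are at least $d$. Write $x^NP=1+c_1x+\cdots+c_Nx^N$. It follows that $\rho(P)$ is the sum of a function independent of $c_d,\dots,c_{n_\infty}$ and a function independent of $c_{n_\infty+1},\dots,c_{N-d}$.

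Let $f,f'\in x^d\mathbb F_q[x]$ satisfy $\deg f\le n_\infty<\ord_xf'$. Take $x^NP=1+f+f'+x^N$, together with the three polynomials obtained by omitting $f$, $f'$ or both, and let $n_0\to\infty$. We obtain
$$\alpha(1+f+f')-\alpha(1+f)-\alpha(1+f')+1=0.$$
Put $\varphi_i(c)=\alpha(1+cx^i)-1$, so that $|\varphi_i(c)|\le|\pi|$. For $i>d$, the relation applied to $(1+x^d)(1+cx^i)$ gives $\varphi_{i+d}(c)=\varphi_d(1)\varphi_i(c)$. Hence $|\varphi_i(c)|$ decreases exponentially in $i$. On the other hand
$$\varphi_{ip^k}(c^{p^k})=\alpha(1+cx^i)^{p^k}-1,$$
and this has order $k+O(1)$ unless $\alpha(1+cx^i)$ is a root of unity. Thus every $\alpha(1+cx^i)$ is a root of unity in $K$. These elements generate the image of $\alpha$ topologically, so $\alpha$ has finite order.
\end{proof}

\end{document}
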